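\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Milnor fibers and P-resolutions]{On the Milnor fibers of P-resolutions of sandwiched singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
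\subjclass{32S55, 32S30, 32S25, 14E30}
\keywords{Sandwiched singularities, P-resolutions, smoothing components, Milnor fibers, Stein fillings}

\begin{abstract}
N\'emethi and Popescu-Pampu proved that the Milnor fiber of a smoothing of a sandwiched singularity, with a marking of its boundary, determines the {\em incidence matrix} of de Jong and van Straten. We show that it determines the {\em smoothing component} itself whenever this component comes from a P-resolution. No other component, with or without a P-resolution, has the same marked Milnor fiber, or even the same incidence matrix. This holds for every sandwiched singularity. Without the marking, the oriented homeomorphism type of the Milnor fiber still determines the P-resolution, up to the symmetries of the resolution graph. For arbitrary components, we show that the incidence matrix is equivalent to the second cohomology group of the Milnor fiber, with its intersection form and its restriction to the boundary.
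\end{abstract}

\maketitle

\section{Introduction}

Proving a conjecture of Lisca \cite{L 08}, N\'emethi and Popescu-Pampu showed in \cite{NPP 10a} that the smoothing components of a cyclic quotient singularity are told apart by their Milnor fibers, once the boundaries of these fibers are identified. In \cite{NPP 10b} they turned to sandwiched singularities. By the work of de Jong and van Straten \cite{JS 98}, the smoothings of such a singularity are described by picture deformations of a decorated plane curve, and each picture deformation has an incidence matrix. The main result of \cite{NPP 10b}, its Theorem 4.3.4, says that a diffeomorphism of Milnor fibers which respects the orientations and the markings of the boundaries forces the incidence matrices to agree. Plamenevskaya and Starkston \cite{PSt 25} carried this over to symplectic fillings.

This leaves open the way back from the Milnor fiber, or from the matrix, to the component (see \cite[p.~485]{JS 98}). Apart from the cyclic case, the positive results known to us are the following. Park, Park, Shin and Urz\'ua \cite[Theorem 10.5]{PPSU 18} treated the Milnor fibers of quotient singularities. Park and Shin treated the weighted homogeneous singularities with $t$ arms whose central curve has self-intersection at most $-t-2$ \cite[Corollary 12.7]{PS 22} and, up to automorphisms, the $\Q$-Gorenstein components of quotient-cusps with reduced fundamental cycle \cite{PS 26b}. All these graphs have at most two nodes.

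The components of a cyclic quotient singularity all come from {\em P-resolutions}, in the sense of Koll\'ar and Shepherd-Barron \cite{KSB 88}. We prove that {\em for every sandwiched singularity, a component which comes from a P-resolution is distinguished from all the other smoothing components by its marked Milnor fiber, and also by its incidence matrix} (Theorems \ref{torelli} and \ref{main}). Moreover, {\em the marking may be forgotten, at the cost of an automorphism of the resolution graph} (Theorem \ref{unmarked}).

Nothing is assumed about the second component, and this is the main difficulty. A smoothing of a sandwiched singularity need not lift to a P-resolution, and its canonical algebra need not even be finitely generated \cite[Theorem IV]{PS 26a}. So the existence of the P-resolution has to be deduced from the topology.

The proof uses only the {\em homological type} of the smoothing (Definition \ref{type}), which carries exactly the same information as the incidence matrix (Proposition \ref{incidence}). A Riemann--Roch formula shows that it decides for which divisor classes all the curves on the singularity deform along the smoothing. Each such curve gives an inequality for the log discrepancies of the stable model. Using curves placed at the ends of the graph, we find an exceptional curve common to the stable models of two smoothings of the same type. We extract it and argue by induction.

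Two cases are not covered. We do not separate two components with the same incidence matrix when neither has a P-resolution. Among rational singularities some hypothesis is certainly needed, as there are pairs of rational homology disc smoothing components of the same homological type \cite[\S 7.2]{W 20}. We also do not know whether Theorem \ref{torelli} holds for all rational singularities. Its proof uses the sandwiched hypothesis only through Lemma \ref{coef}, which fails for $D_4$.

\subsection{Conventions and notations}

A {\em singularity} $(X,o)$ is a germ of normal complex surface, always assumed to be rational. For the sake of the induction we also allow finite disjoint unions of germs; groups are then direct sums and numerical invariants are sums.

We denote by $\tilde X$ the minimal resolution, by $E_v$ its exceptional curves and by $\Gamma$ its weighted dual graph, and we put $b_v=-E_v^2$. A {\em node} is a vertex of valency at least $3$. A {\em curvetta} of $E_v$ is a smooth germ of curve transversal to $E_v$ at a smooth point of the exceptional divisor; its class is denoted by $E_v^*$. Divisors on a resolution are identified with the numerically equivalent rational exceptional cycles when we compute intersection numbers. The words {\em nef} and {\em ample} refer to the degrees on compact curves.

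A resolution is {\em toroidal} if it is obtained from $\tilde X$ by successively blowing up intersection points of exceptional curves. A normal modification of $X$ is toroidal if its minimal resolution is.

A {\em smoothing} $\cX$ is always a one-parameter smoothing, with parameter $t$. Finite base changes alter neither its Milnor fiber nor the unique component of the miniversal base which contains it, and we make them freely. Objects attached to a second smoothing $\cX'$, of a singularity $X'$, carry a prime.

\section{Generalities}

This section fixes the invariant which we use, and collects known facts about P-resolutions and about the birational geometry of smoothings.

\subsection{The homological type of a smoothing}

The boundary $M$ of $X$ is a rational homology sphere. The class group $\Cl(X)=H^2(M)$ is the quotient of $H^2(\tilde X)$ by the classes of the curves $E_v$. Hence an isomorphism $\iota:\Gamma\to\Gamma'$ of weighted graphs induces an isomorphism $\iota:\Cl(X)\to\Cl(X')$. It also associates with each toroidal modification $Z$ of $X$ a toroidal modification $\iota Z$ of $X'$.

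The Milnor fiber $W$ of $\cX$ has boundary $M$ and the homotopy type of a 2-complex. It satisfies $b_1(W)=0$, and its intersection form is negative definite (see \cite{LW 86}). Put $\Lambda=H^2(W,\Z)$. There is an exact sequence
$$0\longrightarrow H_2(W)\longrightarrow\Lambda\stackrel{\rho}{\longrightarrow}\Cl(X).$$
The intersection form extends to $\Lambda_\Q=\Lambda\otimes\Q$ and identifies the free group $H_2(W)$ with $\Hom(\Lambda,\Z)$. Note that $\Lambda$ injects into $\Lambda_\Q\oplus\Cl(X)$. We denote by $K\in\Lambda$ the canonical class.

\begin{definition}\label{type}
An {\em $\iota$-isometry} from $\cX$ to $\cX'$ is an isomorphism $\varphi:\Lambda\to\Lambda'$ which preserves the intersection forms and satisfies $\rho'\varphi=\iota\rho$. Two smoothings of $X$ have the same {\em homological type} if there is such an isometry with $\iota=\mathrm{id}$.
\end{definition}

\subsection{T-singularities and P-resolutions}\label{Tsing}

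A {\em T-singularity} is a quotient singularity which has a $\Q$-Gorenstein smoothing. By \cite[\S 3]{KSB 88}, it is either a rational double point or a cyclic quotient $\frac{1}{dm^2}(1,dmn-1)$ with $\gcd(m,n)=1$. We count smooth points and the points $A_{d-1}$ among the cyclic ones, with $m=1$. After a base change, every $\Q$-Gorenstein smoothing of a cyclic T-singularity $q$ has the form
$$\Big\{\xi\eta=\prod_{i=1}^d(\zeta^m-c_i(t))\Big\}\Big/\mu_m,$$
where $\mu_m$ acts with weights $(1,-1,n)$. The functions $c_i$ are distinct, and they are non-zero if $m\geq2$. The curves $B=\{\xi=\zeta=0\}$ and $B^*=\{\eta=\zeta=0\}$ of the special fiber lift to curvettas of the two ends of the resolution chain. Their roles may be exchanged. The following facts are read off from the equation.

\smallskip
(T1) The germ is toric, with a cone $\tau=\langle v_0,v_*\rangle$ whose primitive generators correspond to $B$ and $B^*$. Log discrepancies are given by the linear form $\lambda$ with $\lambda(v_0)=\lambda(v_*)=1$. The form $w=m\lambda$, which is the character $\zeta^m$, is integral and primitive. One has
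$$v_*=v_0+dm\,\kappa,$$
where $\kappa$ is a primitive vector of $\ker w$. The segment $\tau\cap\{w=1\}$ has lattice length $d$, so it contains a lattice point.

\smallskip
(T2) If $m\geq2$, the log discrepancies of the two ends of the chain add up to $1$.

\smallskip
(T3) Each divisor $\cD_i=\{\xi=\zeta^m-c_i(t)=0\}$ has special fiber $mB$, and $\sum_i\cD_i$ is $\Q$-Cartier. The Milnor fiber $W_q$ has $b_2=d-1$, and the classes of the differences $\cD_i-\cD_j$ span $H^2(W_q,\Q)$. If $m\geq 2$, the divisor $\cH=\{\zeta=0\}$ is $\Q$-Cartier and has special fiber $B+B^*$. The sheaves $\cO(\cD_i)$ and $\cO(\cH)$ are Cohen--Macaulay. Indeed, on the $\mu_m$-cover the former come from matrix factorizations and the latter is free.

\smallskip
A {\em P-resolution} of $X$ is a normal modification $Z\to X$, possibly the identity, such that $Z$ has only T-singularities and $K_Z$ is ample. We say that $\cX$ {\em lifts to $Z$} if, after a base change, it is the blow-down of a $\Q$-Gorenstein smoothing of $Z$. The $\Q$-Gorenstein deformations of $Z$ blow down onto a smoothing component $S_Z$ of $X$, and distinct P-resolutions give distinct components (\cite[Theorem 3.9]{KSB 88}; see also \cite[\S 1.2]{PS 22}).

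\subsection{The stable model}\label{stable}

We use the following outcome of semistable reduction and the semistable minimal model program (\cite{KSB 88}, \cite[Chapter 7]{KM 98}, and \cite{F 22} for the analytic setting). After a base change there is a projective modification $\cY\to\cX$, an isomorphism outside $o$, such that $\cY$ has canonical singularities, $K_\cY$ is ample, and the special fiber $\cY_0$ is reduced and semi-log-canonical. These properties persist under further base changes. We call $\cY$ the {\em stable model}. Since $\cX$ has a rational singularity \cite{E 78}, one has $H^i(\cY,\cO_\cY)=0$ for $i>0$.

Let $Y$ be the normalization of the strict transform of $X$ in $\cY$, and let $\Delta\subset Y$ be the conductor, a reduced exceptional curve. The pair $(Y,\Delta)$ is log canonical, $K_\cY$ pulls back to $K_Y+\Delta$, and $Y\setminus\Delta$ is an open subset of $\cY_0$. If $\cX$ lifts to $Z$, then $\cY_0=Y=Z$ and $\Delta=0$.

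Let $V$ be the minimal resolution of $Y$. Write the pull-back of $K_Y+\Delta$ as
$$K_V+\sum_F(1-a(F))F,$$
where $F$ runs through the exceptional curves of $V\to X$. This divisor is nef, and it has degree zero exactly on the curves contracted in $Y$. One has $0\leq a(F)\leq1$. If $F$ is not contracted in $Y$, then $a(F)=0$ when $F\subset\Delta$, and $a(F)=1$ otherwise.

Fix $q\in Y$, and consider the curves of $V$ over $q$ together with the branches of $\Delta$ at $q$. The classification of log canonical pairs \cite[Theorems 4.7 and 4.15]{KM 98} leaves two possibilities.

\smallskip
(L1) All these curves have $a>0$. Then $q\notin\Delta$ and $q$ is a quotient singularity, hence a T-singularity.

\smallskip
(L2) Some of them have $a=0$. Then each connected component of the union of those with $a>0$ is a chain. It meets the remaining ones in a single point, which lies on an end of the chain.

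\begin{lemma}\label{toroidal}
Let $V_0$ be the largest toroidal resolution dominated by $V$. Then $V\to V_0$ is an isomorphism near each curve $F$ of $V_0$ with $a(F)>0$. In particular, P-resolutions are toroidal.
\end{lemma}

\begin{proof}
Otherwise $V$ dominates the blow-up of a point of $F$ lying on no other exceptional curve. By the negativity lemma, a nef divisor is at most the pull-back of its push-forward. So the new curve $F^\circ$ satisfies $1-a(F^\circ)\leq -a(F)<0$, which is impossible.
\end{proof}

\section{Sandwiched singularities and their incidence matrices}

We now prove the numerical property of sandwiched graphs which is needed later, and we compare incidence matrices with homological types.

\subsection{A bound for the coefficients of cycles}

The singularity $X$ is {\em sandwiched} if $\tilde X$ embeds in an iterated blow-up of $(\C^2,0)$, the $E_v$ being among the exceptional curves \cite{S 90}. This depends only on $\Gamma$. The singular points of normal modifications of $X$ are again sandwiched.

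\begin{lemma}\label{coef}
Let $X$ be sandwiched, and let $A=\sum n_vE_v$ be a non-zero effective integral cycle on $\tilde X$. Then $n_v<-A^2$ for all $v$.
\end{lemma}

\begin{proof}
Extend the notation $E_j$ to all the exceptional curves over $\C^2$, with $n_j=0$ for the new ones. Let $e_j$ be their total transforms, and write $A=\sum d_je_j$. Then $-A^2=\sum d_j^2$ and $d_j=n_j-\sum_{j\to i}n_i$, where $j\to i$ means that the $j$-th center lies on the strict transform of $E_i$.

Starting from $j_0=v$, choose $j_{s+1}\to j_s$ as long as possible. This ends at a $(-1)$-curve, whose coefficient in $A$ is zero. Since $d_{j_{s+1}}\leq n_{j_{s+1}}-n_{j_s}$, the negative $d_j$ add up to at most $-n_v$. Moreover, $d_j>0$ for the first $j$ with $n_j\neq0$. Hence $\sum d_j^2\geq n_v+1$.
\end{proof}

In particular, the only sandwiched rational double points are those of type $A$.

\begin{corollary}\label{full}
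Let $X$ be sandwiched. Suppose that either $D=E_v^*$, or $D=E_u^*+E_v^*$, where $u\neq v$ have valency one and $(b_u,b_v)\neq(2,2)$. If $A$ is an integral cycle and $D+A$ is nef, then $A\leq0$.
\end{corollary}

\begin{proof}
The divisor $D+A$ stays nef when $A$ is replaced by its positive part. So suppose that $A=\sum n_iE_i>0$. Then $D\cdot A\geq-A^2$. In the first case this contradicts Lemma \ref{coef}. In the second, let $u'$ be the neighbor of $u$. Nefness on $E_u$ and the lemma give $b_un_u\leq n_{u'}+1\leq-A^2$, and likewise for $v$. Thus $D\cdot A\leq(1/b_u+1/b_v)(-A^2)<-A^2$, again a contradiction.
\end{proof}

\subsection{Incidence matrices and homological types}

Present $X$ as $X(C,l)$, where $(C,l)$ is a standard decorated germ with $r$ branches \cite[\S 3]{NPP 10b}. Every smoothing comes from a picture deformation of $(C,l)$. Its incidence matrix is defined up to permutations of columns, has non-negative entries, and has no zero column.

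We need the following description from \cite[\S\S 4.2, 4.3]{NPP 10b}. There is a cap $U$, obtained from a ball by attaching $r$ handles of index $2$, such that $H^2(W\cup_MU)$ has an orthogonal basis $e_1,\dots,e_n$ of classes of square $-1$. The restrictions of the $e_j$ to $H^2(U)=\Z^r$ are the columns of the incidence matrix. The cap, and the restriction $H^2(U)\to H^2(M)=\Cl(X)$, depend only on the topological type of $(C,l)$.

The first half of the next proof is the argument of \cite{NPP 10b}, which goes back to Lisca, read in cohomology.

\begin{proposition}\label{incidence}
Take picture deformations of two topologically equivalent standard decorated germs, and let $\iota$ be the induced isomorphism of graphs. Their incidence matrices agree, up to a permutation of columns, if and only if there is an $\iota$-isometry between the two smoothings.
\end{proposition}

\begin{proof}
By the Mayer--Vietoris sequence, $H^2(W\cup U)$ is the fiber product of $\Lambda$ and $H^2(U)$ over $\Cl(X)$, with the sum of the two forms. So an $\iota$-isometry induces an isometry $H^2(W\cup U)\to H^2(W'\cup U)$ commuting with the restrictions to $U$. It sends each $e_j$ to some $\pm e'_{j'}$. The signs are positive, as the columns are non-negative and non-zero.

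Conversely, a bijection of the bases which matches the columns defines an isometry commuting with the restrictions to $U$. By duality, it matches the two copies of $H_2(U)$. Since $H_1(U)=0$, the group $\Lambda$ is the quotient of $H^2(W\cup U)$ by $H_2(U)$, and its form is that of $H_2(U)^\perp$. So the isometry descends to an $\iota$-isometry.
\end{proof}

\section{Divisors on the total space of a smoothing}

In this section $X$ is any rational singularity. We show that the homological type controls the deformations of curves on $X$, and that it behaves well under the extraction of an exceptional curve.

\subsection{Divisor classes and intersection numbers}

\begin{lemma}\label{class}
After a base change, the first Chern class gives an isomorphism $\Cl(\cX)\to\Lambda$, under which $\rho$ is the restriction of divisor classes.
\end{lemma}

\begin{proof}
Since $\cX$ has an isolated rational singularity, $\Cl(\cX)$ is the second cohomology group of its link \cite[Satz 6.1]{Fl 81}. The link is an open book with page $W$, and $H^1(W,M)=0$. So this group is the kernel of the variation $\Lambda\to H^2(W,M)$. As $H^2(W,M)$ injects into $\Lambda$, this kernel is the fixed subgroup of the monodromy. The monodromy preserves $\rho$ and a definite form, so it has finite order.
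\end{proof}

From now on we identify the two groups. Divisors $\cD$ on $\cX$ will be effective, and will not contain $X$. We write $[\cD]\in\Lambda$ for the class of $\cD$, and call the divisor $B=\cD\cap X$ on $X$ its {\em special fiber}. Strict transforms of $\cD$ and $B$ are denoted by the same letters. On $\cY$, the intersection of $\cD$ with $\cY_0$ is a 1-cycle $B+\Phi$, where $\Phi$ is effective and compact.

\begin{lemma}\label{inter}
Let $\cL$ be a $\Q$-line bundle on $\cY$, with class $[\cL]\in\Lambda_\Q$ and pull-back $\cL_V$ to $V$. Then
$$[\cL]\cdot[\cD]=\cL_V\cdot B+\cL\cdot\Phi.$$
In particular, $[\cL]$ is determined by the degrees of $\cL$ on compact curves.
\end{lemma}

\begin{proof}
The boundaries of the fibers of $\cY$ form the product of $M$ with a disc. Since $M$ is a rational homology sphere, $c_1(\cL)$ has a unique lift to a rational class relative to this product. Evaluate it on the homologous relative cycles $\cD\cap W$ and $B+\Phi$. The last assertion holds because the classes $[\cD]$ span $\Lambda_\Q$.
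\end{proof}

Let $\theta_v$ be the log discrepancy of $E_v$ over $X$, which depends only on $\Gamma$. Suppose that $B=\sum m_vB_v$, where $B_v$ is a curvetta of $E_v$ and $a(E_v)>0$ whenever $m_v\neq0$. Lemmas \ref{toroidal} and \ref{inter} give
\begin{equation}\label{Kdeg}
K\cdot[\cD]\ \geq\ \sum m_v\big(\theta_v-a(E_v)\big),
\end{equation}
{\em with equality if and only if $\Phi=0$}, because $K_\cY$ is ample.

Let $q\in Y\setminus\Delta$. We say that $\cD$ is {\em local at $q$} if it meets the fiber of $\cY$ over $o$ only at $q$. A germ of divisor at $q$ whose special fiber is a curve with no exceptional component is finite over $\cX$, so it defines such a divisor. Let $W_q\subset W$ be the Milnor fiber of $(\cY,q)$, and put $H_q=H_2(W_q,\Q)\subset\Lambda_\Q$.

\begin{lemma}\label{local}
If two divisors are local at $q$ and have the same special fiber, the difference of their classes lies in $H_q$. The class of a $\Q$-Cartier divisor on $\cY$ is orthogonal to $H_q$.
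\end{lemma}

\begin{proof}
Outside $W_q$, both divisors cut out cycles homologous to their common special fiber. So the difference of the classes vanishes on $W\setminus W_q$, and comes from $H^2(W,W\setminus W_q)=H_2(W_q)$. The second assertion holds because a line bundle on $\cY$ is trivial near $q$.
\end{proof}

\subsection{The curves which deform}

For $D\in\Lambda$, put
$$h(D)=\dim_\C\operatorname{coker}\big(\cO_\cX(D)\longrightarrow\cO_X(\rho D)\big).$$
If $h(D)=0$, then {\em every} effective divisor of class $\rho D$ on $X$ is the special fiber of a divisor of class $D$. If moreover $\rho D=0$, then a generator of $\cO_X(\rho D)$ lifts, so that $D=0$.

The next formula is in the spirit of \cite{Lo 86}. For the multiples of $K$, compare \cite[Theorem 4.1]{PS 26a}.

\begin{proposition}\label{RR}
There is a function $c:\Cl(X)\to\Q$, depending only on $\Gamma$, such that for every smoothing and every $D\in\Lambda$,
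$$h(D)=\tfrac12D\cdot(K-D)+c(\rho D).$$
\end{proposition}

\begin{proof}
By Bertini's theorem there is a divisor $\cD$ of class $-D$ which, outside $o$, is smooth and transversal to the fibers. Its special fiber $B$ is a reduced divisor, with $r$ branches say. As $\cO_\cX(D)$ is the ideal of $\cD$, the torsion of $\cO_\cD/t\cO_\cD$ has length $h(D)$.

The normalization $\cD^\nu$ has a reduced special fiber $B^\nu$. The kernel and the cokernel of $t$ on the finite length module $\cO_{\cD^\nu}/\cO_\cD$ have the same length. This gives $\delta(B^\nu)=\delta(B)-h(D)$. By \cite{BG 80}, the general fiber $\cD_t$ therefore has Euler characteristic
$$\chi(\cD_t)=r-2\delta(B^\nu)=r-2\delta(B)+2h(D).$$

Let $\hat X$ be an embedded resolution of $(X,B)$, on which $B$ becomes a union $\hat B$ of $r$ discs. Apply the adjunction formula to $\cD_t\subset W$ and to $\hat B\subset\hat X$. The boundary terms agree, as the two pairs are identified near $M$ by the family. We get
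$$\chi(\cD_t)+(K-D)\cdot(-D)=r+(K_{\hat X}+\hat B)\cdot\hat B.$$
So the formula holds, with $\delta(B)+\frac12(K_{\hat X}+\hat B)\cdot\hat B$ in place of $c(\rho D)$.

It remains to identify this number. For a line bundle $\cN$ on a resolution $\hat X$ with exceptional divisor $E$, put
$$e(\cN)=\dim\frac{H^0(\hat X\setminus E,\cN)}{H^0(\hat X,\cN)}+h^1(\cN)+\tfrac12\cN\cdot(\cN-K_{\hat X}).$$
Replacing $\cN$ by $\cN(-F)$, for an exceptional curve $F$, adds $\cN\cdot F+1$ to the sum of the first two terms and subtracts it from the third. Pull-back by a blow-up changes nothing. So $e(\cN)$ depends only on the class $\gamma\in\Cl(X)$ of $\cN$, and we call it $c(\gamma)$.

For $\cN=\cO(-\hat B)$ the first term vanishes and, by rationality, the second is $\delta(B)$. So the number found above is $c(\rho D)$. Finally, let $\cN$ be the full sheaf of class $\gamma$ on $\tilde X$. Then the first two terms vanish. The Chern class of $\cN$ is the largest nef rational cycle of class $\gamma$ \cite[Theorem 3.1]{NR 23}, which depends only on $\Gamma$.
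\end{proof}

\begin{corollary}\label{preserve}
An $\iota$-isometry $\varphi$ satisfies $\varphi(K)=K'$ in $\Lambda'_\Q$, and $h'(\varphi D)=h(D)$ for all $D\in\Lambda$.
\end{corollary}

\begin{proof}
Put $R=\frac12(K'-\varphi K)\in\Lambda'_\Q$. Then $\varphi D\cdot R=h'(\varphi D)-h(D)$ is an integer for all $D$. Hence $R\in H_2(W')=\ker\rho'$. Since $c(0)=0$,
$$0\leq h'(R)=\tfrac18(K'^2-K^2).$$
By symmetry $K'^2=K^2$. So $h'(R)=0$ and $\rho'R=0$, which gives $R=0$.
\end{proof}

Suppose that $X$ is disconnected, and that $D$ is supported on one connected component and has $h(D)=0$. Then $\varphi D$ is supported on the corresponding component of $X'$, since $h'$ and $\rho'$ vanish on its other parts. This will allow us to argue on one connected component at a time.

\begin{lemma}\label{lift}
Let $\cD$ be local at $q$, with special fiber $B$, and suppose that $\cO_\cY(\cD)$ is Cohen--Macaulay. If no section of $\cO_X(B)$ has a pole along an exceptional curve of $Y$, then $h([\cD])=0$.
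\end{lemma}

\begin{proof}
A section $f$ of $\cO_X(B)$ is then a section of $\cO_Y(B)$. By the Cohen--Macaulay hypothesis, its germ at $q$ lifts to $\cO_\cY(\cD)$. As $H^1(\cY,\cO_\cY)=0$, some global section $\tilde f$ of $\cO_\cY(\cD)$ has the same polar part as this lift. Then $f-\tilde f|_X$ is holomorphic on $X$, so it extends to $\cX$.
\end{proof}

\subsection{Extracting a curve}

Let $G$ be an exceptional curve of $Y$ which is not contained in $\Delta$. Let $X_G\to X$ be the normal modification whose only exceptional curve is $G$. Choose a germ of smooth surface $\cG\subset\cY$ transversal to $G$ at a general point, and put $L_G=[\cG]\in\Lambda$. For related liftings of deformations to partial resolutions, see \cite{GI 16}.

\begin{lemma}\label{extract}
(1) The map $\cY\to\cX$ factors through a smoothing $\cX_G$ of $X_G$.

(2) Let $\varphi$ be an $\iota$-isometry. Suppose that $X_G$ is toroidal, that the corresponding curve $G'$ over $X'$ is a curve of $Y'$ not contained in $\Delta'$, and that $\varphi(L_G)=L_{G'}$ in $\Lambda'_\Q$. Then $\varphi$ induces an $\iota$-isometry between the smoothings which $\cX_G$ and $\cX'_{G'}$ induce on the unions of the singular points of $X_G$ and of $X'_{G'}$.
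\end{lemma}

\begin{proof}
(1) Since $H^1(\cY,\cO_\cY)=0$, the line bundle $\cO_\cY(\cG)$ has a section without zeros on $\cG$. This gives a map $\cY\to\cX\times\mathbb P^1$. Let $g:\cY\to\cX_G$ be its Stein factorization. It contracts all compact curves except $G$, and is an isomorphism outside a finite subset of $\cX_G$.

The fibers of $\cX_G\to\cX$ have dimension at most one. So the Leray spectral sequence shows that $H^i(\cY,\cO_\cY)\to H^0(R^ig_*\cO_\cY)$ is onto, and $R^ig_*\cO_\cY=0$ for $i>0$. Thus $\cX_G$ has rational singularities, and is Cohen--Macaulay. Its special fiber is Cohen--Macaulay with isolated singularities, hence normal, hence equal to $X_G$.

(2) Let $p_i$ be the singular points of $X_G$, with Milnor fibers $W_i\subset W$ and groups $\Lambda_i=H^2(W_i)$. Collapsing each $W_i$ to a point turns $W$ into $X_G$, whose only compact curve is the sphere $G$. This gives an exact sequence
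$$0\longrightarrow\Z L_G\longrightarrow\Lambda\longrightarrow\bigoplus\Lambda_i\longrightarrow0.$$
The form on the last term is that of $L_G^\perp$. Since $\iota\rho L_G=\rho'L_{G'}$, the equality $\varphi(L_G)=L_{G'}$ holds in $\Lambda'$. So $\varphi$ induces an isometry $\bigoplus\Lambda_i\to\bigoplus\Lambda_i'$.

The restriction $\Lambda\to\bigoplus\Cl(X_G,p_i)$ factors through $H^2(W\setminus\bigcup W_i)=\Cl(X_G)$, and so does the pairing with $L_G$. The kernel of $\Cl(X_G)\to\Cl(X)$ is generated by $G$, and $G\cdot L_G=1$. So an element of $\Cl(X_G)$ is determined by its image in $\Cl(X)$ and its product with $L_G$. Both are preserved by $\varphi$, which therefore commutes with the restrictions to $\bigoplus\Cl(X_G,p_i)$.
\end{proof}

\section{From a Milnor fiber to the P-resolution}

We come to the main results, Theorems \ref{torelli}, \ref{main} and \ref{unmarked}. Throughout the section the singularities are sandwiched. We first describe the stable model near an end of the graph. Then we show that the homological type remembers enough of this description to apply Lemma \ref{extract}.

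\subsection{The stable model along an arm}

Fix a connected component of $\Gamma$. If it has nodes, an {\em arm} is a chain $E_1,\dots,E_k$ such that $E_1$ has valency one, the other vertices have valency two, and $E_k$ is adjacent to a node $E_{k+1}$. If the component is a chain, we take the whole chain $E_1,\dots,E_k$ as an arm. In that case $E_{k+1}$ denotes a general curvetta of $E_k$, regarded as a curve which is not contracted in $Y$ and has $a=1$.

Let $v_0,v_1$ be a basis of $\Z^2$, and define $v_2,\dots,v_{k+1}$ by $v_{i-1}+v_{i+1}=b_iv_i$. Put $\sigma=\langle v_0,v_{k+1}\rangle$. On the resolution $V_0$ of Lemma \ref{toroidal}, the curves $E_1$ and $E_{k+1}$ are joined by a chain
$$F_1=E_1,\ F_2,\ \dots,\ F_N,\ F_{N+1}=E_{k+1}.$$
It corresponds to a subdivision of $\sigma$ by vectors $u_0=v_0,u_1,\dots,u_{N+1}=v_{k+1}$. Extend the values $a(u_0)=1$ and $a(u_i)=a(F_i)$ to a function on $\sigma$, linear on each cone of the subdivision. The push-forward of a nef divisor to $V_0$ is nef, so
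\begin{equation}\label{concave}
(-F_i^2)\,a(u_i)-a(u_{i-1})-a(u_{i+1})\geq0\qquad(1\leq i\leq N).
\end{equation}
Thus $a$ is concave. As $a\geq0$ and $a(v_0)=1$, it is positive in the interior of $\sigma$. By Lemma \ref{toroidal}, $V=V_0$ near $F_1\cup\dots\cup F_N$. So equality holds in (\ref{concave}) exactly when $F_i$ is contracted in $Y$. The arm is of one of three types.

\smallskip
{\em Type I.} The curves $F_1,\dots,F_s$ are contracted in $Y$ for some $0\leq s\leq N$, the curve $F_{s+1}$ is not, and $a(F_{s+1})=1$.

{\em Type II.} The curves $F_1,\dots,F_N$ are contracted, and $a(E_{k+1})=0$.

{\em Type III.} The curves $F_1,\dots,F_{N+1}$ are contracted, and $a(E_{k+1})>0$.

\smallskip
In types II and III the function $a$ is linear on $\sigma$. Moreover $F_i=E_i$ for all $i$, because $V\to Y$ contracts no $(-1)$-curve.

Let $q\in Y$ be the image of a general point of $E_1$. Put $\alpha=a(E_1)$, and let $\lambda$ be the linear form with $\lambda(v_0)=1$ and $\lambda(v_1)=\alpha$. By concavity, $\lambda\geq a$ on $\sigma$.

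\begin{definition}
The arm is {\em rising} if $\lambda(v_{k+1})\geq\lambda(v_k)$.
\end{definition}

The coefficient of $v_1$ in $v_i$ increases with $i$. So being rising means that $\alpha$ is at least a certain number which depends only on $\Gamma$.

\begin{lemma}\label{rising}
(1) An arm of type I is rising.

(2) If the arm is rising, then $q$ is a cyclic T-singularity outside $\Delta$. It is a smooth point of $E_1$, or else its resolution chain starts with $E_1$. Its cone $\tau=\langle v_0,v_*\rangle$ is contained in $\sigma$ if and only if the arm is of type I. With $w=m\lambda$ as in (T1), one has $w(v_i)\geq1$ for $0\leq i\leq k+1$, and $w(v_j)=1$ for some $1\leq j\leq k$.
\end{lemma}

\begin{proof}
Suppose that the arm is of type I. By (L1), $q$ is a T-singularity, with cone $\tau=\langle v_0,u_{s+1}\rangle$. We have $\lambda(v_{k+1})>0$. Indeed, this value is $1$ if $s=N$. Otherwise $a$ is strictly concave at $u_{s+1}$, and $\lambda(v_{k+1})>a(v_{k+1})\geq0$.

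So the $w(v_i)$ form a convex sequence of positive integers. If $m=1$, then $w(v_1)=1$. If $m\geq2$, then (T1) gives a lattice point in the interior of $\sigma$ at which $w=1$. It is a non-negative integral combination of two consecutive $v_i$, so it is some $v_j$ with $1\leq j\leq k$. In both cases convexity shows that the arm is rising. This proves (1), and (2) for type I.

An arm of type II is not rising, since $\lambda(v_{k+1})=0<\lambda(v_k)$.

Consider a rising arm of type III. In case (L2), the curves $E_1,\dots,E_{k+1}$ would start a chain whose other end meets a curve with $a=0$. The values of $a$ along this chain, followed by $0$, form a convex sequence. It is therefore strictly decreasing, and the arm is not rising. So we are in case (L1). The T-singularity $q$ is sandwiched, hence cyclic. Its chain starts with $E_1,\dots,E_{k+1}$, so $v_{k+1}$ is interior to $\tau$. Along this chain $w$ is convex, with minimum $1$ by (T1). As the arm is rising, the minimum is attained at some $j\leq k$.
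\end{proof}

For a rising arm, take the curve $B$ and the divisors $\cD_1,\dots,\cD_d$ of subsection \ref{Tsing} at the point $q$. We choose the coordinates so that $B$ is a curvetta of $E_1$. (If the chain of $q$ is a single curve, at least one of $B$ and $B^*$ is such a curvetta.) Then the $\cD_i$ are local at $q$.

\begin{lemma}\label{hzero}
For a rising arm, $h([\cD_i])=0$ for all $i$.
\end{lemma}

\begin{proof}
Let $f\neq0$ be a section of $\cO_X(mB)$. By (T3) and Lemma \ref{lift}, it suffices to show that $f$ has no pole along an exceptional curve of $Y$.

We claim first that, on $\tilde X$, the poles of $f$ lie in $B\cup E_1\cup\dots\cup E_k$. This is clear if the arm is a whole connected component of $\Gamma$. Otherwise, let $-A$ be the exceptional part of the divisor of $f$, so that $mB+A$ is nef. With $j$ as in Lemma \ref{rising}, put
$$R=\sum_{i=1}^jw(v_i)E_i+\sum_{i=j+1}^kE_i.$$
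The divisor $mB+R$ has degree $0$ on $E_i$ for $i<j$, degree at most $0$ for $j\leq i\leq k$, degree $1$ on $E_{k+1}$, and degree $0$ elsewhere. Hence $E_{k+1}^*+(A-R)$ is nef. Corollary \ref{full} gives $A\leq R$, which is the claim.

So only the curves of $Y$ lying over $E_1\cup\dots\cup E_k$ remain to be considered. In type III there are none. In type I they are among the $F_i$ with $u_i\in\langle v_*,v_{k+1}\rangle$.

Let $p$ be the piecewise linear function on $\sigma$ such that $p(v_0)=m$ and $p(u_i)=-\operatorname{ord}_{F_i}f$ for $i\geq1$. It is convex, because the divisor of $f$ has degree zero on $F_1,\dots,F_N$. We know that $p(v_{k+1})\leq0$, so it is enough to prove that $p(v_*)\leq0$.

Suppose that $p(v_*)>0$. Choose an integral linear form $\mu\leq p$ with $\mu(v_*)=p(v_*)$. Since $w(v_{k+1})>0$, the vector $v_{k+1}$ lies strictly between $v_*$ and the vector $\kappa$ of (T1). As $\mu(v_{k+1})\leq0$, we get $\mu(\kappa)\leq-1$. Then
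$$\mu(v_*)=\mu(v_0)+dm\,\mu(\kappa)\leq m-dm\leq0,$$
a contradiction.
\end{proof}

\subsection{Comparing two smoothings}

Fix an $\iota$-isometry $\varphi$ from $\cX$ to $\cX'$, and identify the two graphs by $\iota$. For a rising arm, put $x=\frac1d\sum_i[\cD_i]\in\Lambda_\Q$. This is the class of a $\Q$-Cartier $\Q$-divisor, local at $q$.

\begin{proposition}\label{compare}
If an arm is rising for $\cX$, then it is rising for $\cX'$, and one has $\tau=\tau'$ and $\varphi(x)=x'$. In particular, an arm is of type I for $\cX$ if and only if it is of type I for $\cX'$.
\end{proposition}

\begin{proof}
By Lemma \ref{hzero} and Corollary \ref{preserve}, $h'(\varphi[\cD_i])=0$. So, for any curvetta $B'$ of $E_1'$, there is a divisor of class $\varphi[\cD_i]$ with special fiber $mB'$. Apply (\ref{Kdeg}) to this divisor and to $\cD_i$:
$$m(\theta_1-\alpha)=K\cdot[\cD_i]=K'\cdot\varphi[\cD_i]\geq m(\theta_1-\alpha').$$
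Hence $\alpha'\geq\alpha$, and the arm is rising for $\cX'$. We may now exchange the two smoothings, and we get $\alpha=\alpha'$. So $m=m'$, this being the denominator of $\alpha$, and equality holds above.

Take for $B'$ the curve chosen at $q'$. By the equality case of (\ref{Kdeg}), our divisors of class $\varphi[\cD_i]$ are local at $q'$. Lemma \ref{local} gives $\varphi[\cD_i]\in x'+H_{q'}$. By the same lemma and (T3), the affine span of the $[\cD_i]$ is $x+H_q$, of dimension $d-1$. Thus $d\leq d'$, and by symmetry $d=d'$. Now $\tau=\tau'$ by (T1).

Finally, $\varphi$ maps $x+H_q$ onto $x'+H_{q'}$. Since $x$ is the only point of $x+H_q$ orthogonal to $H_q$, and likewise for $x'$, we get $\varphi(x)=x'$.
\end{proof}

\begin{proposition}\label{common}
Suppose that $\cX$ lifts to a P-resolution $Z\neq X$. Then some exceptional curve $G$ of $Z$ satisfies the hypotheses of Lemma \ref{extract}(2).
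\end{proposition}

\begin{proof}
Here $Y=Z$ is toroidal and $a>0$ everywhere, so no arm is of type II for $\cX$. We work on a connected component over which $Z\to X$ is not an isomorphism.

We will use the following consequence of Lemma \ref{inter}. Suppose that $G$ is the only exceptional curve of $Y$ through $q\notin\Delta$. Then a non-zero effective $\Q$-Cartier divisor which is local at $q$ has class $\epsilon L_G$, where $\epsilon>0$ is the intersection number of its special fiber with $G$. In the cases below, $\epsilon$ depends only on the chain of $q$ and on the curve of this chain which meets $G$.

\smallskip
{\em Case 1: some arm is of type I for $\cX$.} Let $G$ be the curve given by $v_*$. It is compact, since otherwise $Z\to X$ would be an isomorphism on our component. By Proposition \ref{compare}, the arm is of type I for $\cX'$, with the same vector $v_*$. So $G'$ is a curve of $Y'$ outside $\Delta'$. We have $x=\epsilon L_G$ and $x'=\epsilon L_{G'}$, hence $\varphi(L_G)=L_{G'}$.

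\smallskip
Suppose now that all arms are of type III for $\cX$. Then the graph has nodes. Choose a node $E$ all of whose branches, except possibly one, are arms. These arms and $E$ are contracted to one point $q\in Z$, which is a cyclic T-singularity. So there are exactly two such arms, $E$ has valency three, and the chain of $q$ consists of the two arms and $E$. The third neighbor $G$ of $E$ in $V$ is the only exceptional curve of $Z$ through $q$. As a toroidal curve over $X$, it is determined by the self-intersection of $E$ in $V$.

\smallskip
{\em Case 2: the point $q$ has $m=1$.} Then $\lambda(v_i)=1$ for all $i$, so the two arms are rising. By Proposition \ref{compare} they are of type III for $\cX'$, and $q'$ has the same chain as $q$. So $G'$ is the only exceptional curve of $Y'$ through $q'\notin\Delta'$. We conclude as in Case 1, using $\varphi(x)=x'$.

\smallskip
{\em Case 3: the point $q$ has $m\geq2$.} Let $\alpha$ and $\alpha^*$ be the values of $a$ at the two ends of the chain. By (T2), $\alpha+\alpha^*=1$. An end of self-intersection $-2$ has $a>\frac12$ by (\ref{concave}), so the two ends are not both $(-2)$-curves. By Corollary \ref{full}, the sections of $\cO_X(B+B^*)$ have no exceptional pole on $\tilde X$, and hence none on $Z$. Lemma \ref{lift}, applied to the divisor $\cH$ of (T3), gives $h([\cH])=0$.

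So, for any curvettas of the two ends on $\tilde X'$, their sum is the special fiber of a divisor of class $\varphi[\cH]$. As in Proposition \ref{compare}, (\ref{Kdeg}) gives
\begin{equation}\label{fork}
\alpha'+\alpha'^*\ \geq\ \alpha+\alpha^*=1.
\end{equation}
By Proposition \ref{compare}, neither arm is of type I for $\cX'$. So both $a$ and $a'$ are linear on the cones of the two arms. For such functions, the values at the two ends are strictly increasing functions of the value at $E$. Hence $a'(E')\geq a(E)>0$, and both arms are of type III for $\cX'$.

The two arms and $E'$ are thus contracted to a point $q'\in Y'$. They form a chain whose ends meet no further exceptional curve, which rules out (L2). So $q'\notin\Delta'$ is a cyclic T-singularity with exactly this chain. It has $m'\geq2$, as the ends are not both $(-2)$-curves. By (T2), equality holds in (\ref{fork}), and so $a'=a$ on the chain.

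In $V$, the number $(-E^2)a(E)$ is the sum of the values of $a$ on the two neighbors of $E$ in the chain, and likewise in $V'$. So $E$ and $E'$ have the same self-intersection in $V$ and $V'$. Therefore $G'$ is the only exceptional curve of $Y'$ through $q'$.

Let $\cH'$ be the divisor of (T3) at $q'$. Since equality holds in (\ref{fork}), $\varphi[\cH]$ is the class of a divisor which is local at $q'$ and has the same special fiber as $\cH'$. By Lemma \ref{local}, $\varphi[\cH]-[\cH']$ is orthogonal to $[\cH']$. By Lemma \ref{inter}, $[\cH]^2=[\cH']^2$. As the form is definite, $\varphi[\cH]=[\cH']$ in $\Lambda'_\Q$. That is, $\varphi(\epsilon L_G)=\epsilon L_{G'}$.
\end{proof}

\subsection{The reconstruction of the smoothing component}

\begin{theorem}\label{torelli}
Let $\cX$ and $\cX'$ be smoothings of sandwiched singularities $X$ and $X'$. Suppose that there is an $\iota$-isometry between them, for some isomorphism $\iota$ of the resolution graphs. If $\cX$ lifts to a P-resolution $Z$ of $X$, then $\cX'$ lifts to the P-resolution $\iota Z$ of $X'$.
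\end{theorem}

\begin{proof}
By Lemma \ref{toroidal}, $\iota Z$ is defined. It is a P-resolution, since this property is read off from the graph. We argue by induction on the number of exceptional curves of $Z$, allowing $X$ to be disconnected or empty.

If $Z=X$, then $K$ is a torsion class. So is $K'$, by Corollary \ref{preserve}. By Lemma \ref{class}, $\cX'$ is then $\Q$-Gorenstein, as required.

Otherwise, choose $G$ as in Proposition \ref{common}, and apply Lemma \ref{extract}. The map $Z\to X_G$ is an isomorphism over the smooth points, as $K_Z$ is ample. Over the union of the singular points it is a P-resolution with one exceptional curve fewer, to which $\cX_G$ lifts. By induction, $\cX'_{G'}$ lifts to the corresponding P-resolutions at the singular points of $X'_{G'}$. These liftings glue to a $\Q$-Gorenstein smoothing of $\iota Z$, which blows down to $\cX'$.
\end{proof}

\begin{theorem}\label{main}
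Let $X=X(C,l)$ be a sandwiched singularity, with $(C,l)$ a standard decorated germ. Let $Z$ be a P-resolution of $X$, and let $S$ be any smoothing component of $X$. The following are equivalent.
\begin{enumerate}
\item $S=S_Z$.
\item The Milnor fibers of $S$ and $S_Z$ are diffeomorphic by a map extending the natural identification of their boundaries.
\item They are homeomorphic by such a map.
\item $S$ and $S_Z$ have the same homological type.
\item $S$ and $S_Z$ have the same incidence matrix, up to a permutation of columns.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3)$\Rightarrow$(4) are clear. Theorem \ref{torelli} gives (4)$\Rightarrow$(1), and Proposition \ref{incidence} gives (4)$\Leftrightarrow$(5).
\end{proof}

To remove the condition on the boundaries, we use a theorem of Neumann \cite{N 81}, as refined by Popescu-Pampu \cite[Corollary 8.6, Theorems 9.1 and 9.7]{PP 07}; see also \cite[\S 2.3]{NPP 10b}. An orientation-preserving homeomorphism $M\to M'$ is isotopic to a diffeomorphism which respects the plumbing structures. It thus induces an isomorphism $\iota:\Gamma\to\Gamma'$, and it either preserves the orientations of all the circle fibers or reverses all of them.

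\begin{theorem}\label{unmarked}
Let $S$ and $S'$ be smoothing components of sandwiched singularities $X$ and $X'$. Suppose that there is an orientation-preserving homeomorphism between their Milnor fibers. Then there is an $\iota$-isometry between them, for some isomorphism $\iota:\Gamma\to\Gamma'$. If $S=S_Z$ for a P-resolution $Z$, then $S'=S_{\iota Z}$.
\end{theorem}

\begin{proof}
The circle fibers are the boundaries of curvettas, and their Poincar\'e duals generate $\Cl(X)$. So the homeomorphism induces an isometry $\varphi:\Lambda\to\Lambda'$ with $\rho'\varphi=\pm\iota\rho$. One of $\pm\varphi$ is an $\iota$-isometry, and Theorem \ref{torelli} applies.
\end{proof}

\subsection{Consequences for Stein fillings}

The Milnor fibers of all singularities with graph $\Gamma$ are Stein fillings of the same contact manifold (see \cite[\S 4.4]{NPP 10b}). In \cite[Theorem 4.4.1]{NPP 10b}, fillings are counted up to diffeomorphisms fixed on the boundary. We can now count them up to homeomorphisms which are free on the boundary.

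\begin{corollary}
Let $\Gamma$ be a sandwiched graph, and fix the topological type of a standard decorated germ defining it. Let $\nu$ be the number of incidence matrices, up to permutations of columns, of picture deformations of germs of this type. Let $\pi$ be the number of orbits of $\operatorname{Aut}(\Gamma)$ on the set of P-resolutions. Then the contact boundary has at least
$$\max\big(\pi,\ \nu/|\operatorname{Aut}(\Gamma)|\big)$$
Stein fillings which are pairwise not homeomorphic as oriented manifolds.
\end{corollary}

\begin{proof}
The bound $\pi$ follows from Theorem \ref{unmarked}. For the other one, fix a Milnor fiber. Each Milnor fiber homeomorphic to it receives from it an $\iota$-isometry, for some $\iota\in\operatorname{Aut}(\Gamma)$. By Proposition \ref{incidence}, two of them with the same $\iota$ have the same incidence matrix.
\end{proof}

\subsection{An example}

Fix $k\geq1$. Take a chain of $k+2$ curves, the first of self-intersection $-6$ and the others of self-intersection $-5$. Attach a $(-4)$-curve to each of the $k$ interior curves. This graph has $k$ nodes and no non-trivial automorphism. Its fundamental cycle is reduced, so it is sandwiched.

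Let $X$ be any singularity with this graph. Contracting any subset of the $(-4)$-curves gives a P-resolution, so we get $2^k$ smoothing components. Their Milnor numbers take only $k+1$ values. By Theorem \ref{unmarked}, their Milnor fibers are pairwise not homeomorphic as oriented manifolds, and none of them is homeomorphic in this sense to the Milnor fiber of any other component of $X$.

\begin{thebibliography}{99}

\bibitem{BG 80} R.-O. Buchweitz, G.-M. Greuel, {\em The Milnor number and deformations of complex curve singularities}, Invent. Math. {\bf 58} (1980), 241--281.

\bibitem{E 78} R. Elkik, {\em Singularit\'es rationnelles et d\'eformations}, Invent. Math. {\bf 47} (1978), 139--147.

\bibitem{Fl 81} H. Flenner, {\em Divisorenklassengruppen quasihomogener Singularit\"aten}, J. Reine Angew. Math. {\bf 328} (1981), 128--160.

\bibitem{F 22} O. Fujino, {\em Minimal model program for projective morphisms between complex analytic spaces}, arXiv:2201.11315.

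\bibitem{GI 16} T. S. Gustavsen, R. Ile, {\em Deformations of rational surface singularities and reflexive modules with an application to flops}, arXiv:1609.01033.

\bibitem{JS 98} T. de Jong, D. van Straten, {\em Deformation theory of sandwiched singularities}, Duke Math. J. {\bf 95} (1998), 451--522.

\bibitem{KM 98} J. Koll\'ar, S. Mori, {\em Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem{KSB 88} J. Koll\'ar, N. I. Shepherd-Barron, {\em Threefolds and deformations of surface singularities}, Invent. Math. {\bf 91} (1988), 299--338.

\bibitem{L 08} P. Lisca, {\em On symplectic fillings of lens spaces}, Trans. Amer. Math. Soc. {\bf 360} (2008), 765--799.

\bibitem{Lo 86} E. Looijenga, {\em Riemann--Roch and smoothings of singularities}, Topology {\bf 25} (1986), 293--302.

\bibitem{LW 86} E. Looijenga, J. Wahl, {\em Quadratic functions and smoothing surface singularities}, Topology {\bf 25} (1986), 261--291.

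\bibitem{NPP 10a} A. N\'emethi, P. Popescu-Pampu, {\em On the Milnor fibers of cyclic quotient singularities}, Proc. London Math. Soc. {\bf 101} (2010), 554--588.

\bibitem{NPP 10b} A. N\'emethi, P. Popescu-Pampu, {\em On the Milnor fibers of sandwiched singularities}, Int. Math. Res. Not. (2010), 1041--1061; arXiv:0906.2920.

\bibitem{NR 23} A. N\'emethi, A. Romano-Vel\'azquez, {\em The classification of reflexive modules of rank one over rational and minimally elliptic singularities}, arXiv:2302.08768.

\bibitem{N 81} W. Neumann, {\em A calculus for plumbing applied to the topology of complex surface singularities and degenerating complex curves}, Trans. Amer. Math. Soc. {\bf 268} (1981), 299--344.

\bibitem{PPSU 18} H. Park, J. Park, D. Shin, G. Urz\'ua, {\em Milnor fibers and symplectic fillings of quotient surface singularities}, arXiv:1507.06756.

\bibitem{PS 22} H. Park, D. Shin, {\em Deformations of sandwiched surface singularities and the minimal model program}, arXiv:2205.11165.

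\bibitem{PS 26a} H. Park, D. Shin, {\em Smoothing components of normal surface singularities and Koll\'ar's conjecture}, arXiv:2612.16025.

\bibitem{PS 26b} H. Park, D. Shin, {\em $\Q$-Gorenstein smoothings of quotient-cusp singularities}, arXiv:2612.16028.

\bibitem{PSt 25} O. Plamenevskaya, L. Starkston, {\em Sandwiched singularities and nearly Lefschetz fibrations}, arXiv:2507.21293.

\bibitem{PP 07} P. Popescu-Pampu, {\em The geometry of continued fractions and the topology of surface singularities}, Adv. Stud. Pure Math. {\bf 46} (2007), 119--195.

\bibitem{S 90} M. Spivakovsky, {\em Sandwiched singularities and desingularization of surfaces by normalized Nash transformations}, Ann. of Math. {\bf 131} (1990), 411--491.

\bibitem{W 20} J. Wahl, {\em Complex surface singularities with rational homology disk smoothings}, arXiv:2006.14696.

\end{thebibliography}
\end{document}
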